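\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Scalar mode stability in five dimensions]{The Scalar Mode Stability of the Five-Dimensional Myers--Perry Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a criterion that excludes superradiant modes by means of bounds on the ratio $\psi'/\psi$ for a solution $\psi$ of a second order equation. With it we prove that the Klein--Gordon equation is mode stable on every subextremal five-dimensional Myers--Perry--de Sitter black hole, for any two rotation parameters and any mass $\mu\geq 0$. The same is shown for the asymptotically flat Myers--Perry black holes. Thus the instability of massive scalar fields on Kerr has no analogue for these five-dimensional black holes.
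\end{abstract}

\maketitle

\section{Introduction}

\allowdisplaybreaks

Myers and Perry \cite{MP} found the rotating vacuum black holes that extend the Kerr family to higher dimensions. In five dimensions, Hawking, Hunter and Taylor-Robinson \cite{HHT} added a cosmological constant. Let $h\geq0$, $M>0$ and $a\geq b\geq 0$. Put $x=r^2$ and
\begin{gather*}
y=a^2\cos^2\theta+b^2\sin^2\theta,\qquad \rho^2=x+y,\qquad \Delta_\theta=1+hy,\\
\Xi_a=1+ha^2,\qquad \Xi_b=1+hb^2,\\
P_0(x)=(x+a^2)(x+b^2)(1-hx),\qquad P(x)=P_0(x)-2Mx.
\end{gather*}
The metric with cosmological constant $6h$ is
\begin{align*}
&-\frac{P}{x\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi_a}d\phi_1-\frac{b\cos^2\theta}{\Xi_b}d\phi_2\Big)^2
+\rho^2\Big(\frac{x\,dr^2}{P}+\frac{d\theta^2}{\Delta_\theta}\Big)\\
&+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{x+a^2}{\Xi_a}d\phi_1\Big)^2
+\frac{\Delta_\theta\cos^2\theta}{\rho^2}\Big(b\,dt-\frac{x+b^2}{\Xi_b}d\phi_2\Big)^2\\
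&+\frac{1-hx}{x\rho^2}\Big(ab\,dt-\frac{b(x+a^2)\sin^2\theta}{\Xi_a}d\phi_1-\frac{a(x+b^2)\cos^2\theta}{\Xi_b}d\phi_2\Big)^2 .
\end{align*}
It is called subextremal if the zeros of $P$ are $0\leq x_0<x_1<x_2$ when $h>0$, or $0\leq x_0<x_1$ when $h=0$. In the second case we set $x_2=\infty$. The exterior region is $x_1<x<x_2$.

The Klein--Gordon equation $\Box\Phi=\mu^2\Phi$ was separated on these spacetimes by Frolov and Stojkovi\'c \cite{FS} and by Kunduri and Lucietti \cite{KL}; see also \cite{AD}. For integers $m_1,m_2$, let $n_1=\Xi_am_1$, $n_2=\Xi_bm_2$ and
\begin{align*}
K(x)&=(x+a^2)(x+b^2)\Big(\omega-\frac{an_1}{x+a^2}-\frac{bn_2}{x+b^2}\Big),\\
c&=bn_1+an_2-ab\omega,\qquad \tilde\omega=\omega-h(am_1+bm_2).
\end{align*}
For $\Phi=e^{-i\omega t+im_1\phi_1+im_2\phi_2}R(x)S(\theta)$, the equation becomes
\begin{gather}
4(PR')'+UR=0,\qquad U=\frac{K^2}{xP}-\frac{c^2}{x}-\lambda-\mu^2x,\label{rad}\\
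-\frac{(\Delta_\theta\sin\theta\cos\theta\,S')'}{\sin\theta\cos\theta}+(V+\mu^2y)S=\lambda S,\label{ang}
\end{gather}
where
\begin{equation}\label{V}
V=\frac{\Xi_am_1^2}{\sin^2\theta}+\frac{\Xi_bm_2^2}{\cos^2\theta}
+\frac1h\Big(\frac{\Xi_a\Xi_b\tilde\omega^2}{\Delta_\theta}-\omega^2\Big).
\end{equation}
For $h=0$ the last term stands for its limit.

Let $\Im\omega\geq0$. A nonzero solution of this form is a \emph{mode} if $S$ is bounded on $(0,\pi/2)$ and, at each finite horizon $x_j$ with $j=1,2$,
\begin{equation}\label{bc}
R=|x-x_j|^{-i\kappa_j}u_j(x),\qquad \kappa_j=\frac{K(x_j)}{2\sqrt{x_j}\,|P'(x_j)|},
\end{equation}
with $u_j$ analytic and nonzero at $x_j$. When $h=0$ there is a condition at infinity. If $\omega$ is real and $\omega^2>\mu^2$, then $R$ must be outgoing:
\begin{equation}\label{out}
R\sim \mathrm{const}\cdot x^{-3/4}\exp\big(i\operatorname{sgn}(\omega)\sqrt{(\omega^2-\mu^2)x}\,\big).
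\end{equation}
For all other $\omega$ we require $\int^\infty(|R|^2+x^2|R'|^2)\,dx<\infty$. Mode stability is the absence of nonconstant modes. The obstacle to proving it is superradiance, that is, the conserved energy is not positive.

For the massless equation on Kerr, mode stability was proved by Whiting \cite{W} and extended to real frequencies by Shlapentokh-Rothman \cite{SR2}, who also showed that it fails for massive fields \cite{SR1}. On four-dimensional Kerr--de Sitter, Casals and Teixeira da Costa \cite{CT} excluded part of the superradiant range, and Hintz \cite{H} has recently obtained a mode stability theorem for the Klein--Gordon equation. Other recent approaches are those of Petersen and Vasy \cite{PV} and of Giorgi and Grassi \cite{GG}. We know these three preprints only in outline. The last one refers to five-dimensional spacetimes and may overlap with part of what follows.

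In five dimensions, Ida, Uchida and Morisawa \cite{IUM} found numerical evidence of stability for massless fields. Cardoso and Yoshida \cite{CY} argued that massive fields should be stable as well, since there are no stable bound orbits. Laul, Metcalfe, Tikare and Tohaneanu \cite{LMTT} proved local energy estimates for $h=\mu=0$ and small rotation. To our knowledge, the problem for all subextremal parameters and all masses has remained open. We settle it.

\begin{thm}\label{main}
Let $h\geq0$ and $\mu\geq0$, and let the black hole be subextremal. There is no mode with $\Im\omega\geq0$, except for the constant functions when $h>0$ and $\mu=0$.
\end{thm}

The method resembles the proof by Chen and Xia \cite{CX} of the 2-log-convexity of the Ap\'ery numbers. They use a three-term recurrence to turn an inequality into a sign condition on the ratio $S_n/S_{n-1}$. They then bound this ratio by a truncation of its asymptotic expansion, starting from the characteristic root, and propagate the bound by induction. Our argument has a second order differential equation in place of the recurrence and $\psi'/\psi$ in place of $S_n/S_{n-1}$. Lemma \ref{step} is related to Sonin's theorem \cite[Section 7.31]{Sz}, to the monotonicity theorems of Hartman \cite{Ha}, and to the invariant disks of Finster and Smoller \cite{FSm}.

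Section 2 contains the criterion, and Section 3 explains how to find and prove the bounds that it requires. In Section 4 we establish these bounds for \eqref{rad}. Theorem \ref{main} is proved in Section 5, which ends with a conjecture on higher odd dimensions.

\section{A criterion}

Consider an equation
\begin{equation}\label{ode}
\psi''+q(T)\psi=0,\qquad T_-<T<T_+,
\end{equation}
where $q$ is real and smooth. We write $w=\psi'/\psi$, and $k=\sqrt q$ where $q>0$. A real superradiant mode is a wave that moves to the right at both ends, so its ratio should stay near $ik$ on both sides of a potential barrier. The following statement says which bounds make this impossible.

\begin{thm}\label{crit}
Let $T_-<T_1<T_2<T_+$. There is no nonzero solution $\psi$ of \eqref{ode} for which the following conditions hold with some function $g\geq0$:

\smallskip
\noindent $(C_1)$ $q<0$ on $(T_1,T_2)$, and $q>0$ outside $[T_1,T_2]$;

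\smallskip
\noindent $(C_2)$ $|w-ik-g|\leq g$ on $(T_-,T_1)$;

\smallskip
\noindent $(C_3)$ $|w-ik+g|\leq g$ on $(T_2,T_+)$.
\end{thm}

\begin{proof}
Let $Z=\Re(\bar\psi\psi')=|\psi|^2\Re w$. By continuity, $(C_2)$ gives $Z(T_1)\geq0$ and $(C_3)$ gives $Z(T_2)\leq0$. But $Z'=|\psi'|^2-q|\psi|^2>0$ on $(T_1,T_2)$ by $(C_1)$.
\end{proof}

\section{Finding the bounds}

The ratio satisfies $w'=-k^2-w^2$. If $k$ is constant, the wave moving to the right corresponds to the characteristic root $w=ik$. To find the next term, substitute $w=ik+g$ and neglect $g'$ and $g^2$. This gives
\begin{equation}\label{g}
g=-\frac{k'}{2k}=\frac{k\eps}{2},\qquad\text{where}\quad \eps=\Big(\frac1k\Big)'.
\end{equation}
With this choice, $(C_2)$ says that the error in the approximation $w\approx ik+g$ is at most the last term kept. We now show that such a bound persists once it holds initially, provided that $1/k$ is increasing and convex. Define
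\[
\Theta=\frac{|\psi'-ik\psi|^2}{k\eps}-\Re(\bar\psi\psi').
\]

\begin{lem}\label{step}
Suppose that $q>0$, $\eps>0$ and $\eps'\geq0$ on $(T_-,T_1)$. If $\psi$ is a nonzero solution with $\limsup_{T\to T_-}\Theta\leq0$, then $(C_2)$ holds with $g$ given by \eqref{g}.
\end{lem}

\begin{proof}
Let
\[
N=\frac{|\psi'-ik\psi|^2}{k}=\frac{|\psi'|^2}{k}+k|\psi|^2-2\Im(\bar\psi\psi').
\]
The last term is constant and $k'=-\eps k^2$. Hence $N'=\eps(|\psi'|^2-k^2|\psi|^2)=\eps Z'$, where $Z=\Re(\bar\psi\psi')$. Since $\Theta=N/\eps-Z$, we obtain
\[
\Theta'=-\frac{\eps'}{\eps^2}N\leq0.
\]
So $\Theta\leq0$ on $(T_-,T_1)$. In particular $\psi$ has no zero there, and $|w-ik|^2\leq 2g\Re w$. This is $(C_2)$.
\end{proof}

The next lemma supplies the initial step at a horizon.

\begin{lem}\label{start}
Let $T_-=-\infty$. Suppose that, as $T\to-\infty$, the solution $\psi$ is bounded, $k\to k_->0$, $w\to ik_-$ and $\eps\sim Ce^{\gamma T}$ with $C,\gamma>0$. Then $\Theta\to0$.
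\end{lem}

\begin{proof}
The function $f=\psi'-ik\psi$ tends to $0$ and satisfies $f'=-ikf-ik'\psi$. Thus $|f(T)|\leq\int_{-\infty}^T|k'\psi|=O(\eps)$, and the first term of $\Theta$ tends to $0$. So does the second, because $\Re w\to0$.
\end{proof}

Applying both lemmas to $\overline{\psi(-T)}$ gives $(C_3)$. On either side of the barrier, then, we have to show that $1/k$ and $\eps=|(1/k)'|$ increase toward the barrier.

\section{Bounds for the radial equation}

We begin with two identities. For $h>0$, partial fractions give
\begin{equation}\label{pf}
\frac{K^2}{xP_0}-\frac{c^2}{x}
=\frac{\Xi_am_1^2(a^2-b^2)}{x+a^2}+\frac{\Xi_bm_2^2(b^2-a^2)}{x+b^2}
+\frac1h\Big(\frac{\Xi_a\Xi_b\tilde\omega^2}{1-hx}-\omega^2\Big).
\end{equation}
There is no pole at $0$ because $K(0)=-abc$. Let
\[
\alpha=\frac{n_1}{\sin\theta}-a\omega\sin\theta,\qquad
\beta=\frac{n_2}{\cos\theta}-b\omega\cos\theta .
\]
Then $c=b\alpha\sin\theta+a\beta\cos\theta$ and
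\[
K(-y)=(a^2-b^2)\sin\theta\cos\theta\,(a\alpha\cos\theta-b\beta\sin\theta).
\]
Setting $x=-y$ in \eqref{pf}, we find for $a>0$ that
\begin{equation}\label{sos}
V=\frac1y\Big(\frac{(a\alpha\cos\theta-b\beta\sin\theta)^2}{\Delta_\theta}+c^2\Big).
\end{equation}
The cases $h=0$ and $a=b$ follow by continuity.

In the rest of this section we consider a mode with real $\omega$. Normalize $S$ so that $\int|S|^2d\sigma=1$, where $d\sigma=\sin\theta\cos\theta\,d\theta$. By \eqref{ang},
\begin{equation}\label{lam}
\lambda=\lambda_0+\mu^2\int y|S|^2d\sigma,\qquad
\lambda_0=\int\big(\Delta_\theta|S'|^2+V|S|^2\big)d\sigma .
\end{equation}
The finite poles of $U$ are simple and lie at zeros of $P$. The residue at $x_j$ is $K(x_j)^2/(x_jP'(x_j))$, except that it is $-c^2$ when $x_j=0$. In particular, the residue at $x_0$ is never positive.

\begin{lem}\label{gap}
Let $h\geq0$ and $a>0$. Then $U(x_-)\leq0$ for some $x_-<0$.
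\end{lem}

\begin{proof}
By \eqref{lam}, there is $\theta\in(0,\pi/2)$ with $V+\mu^2y\leq\lambda$. Then $c^2/y+\mu^2y\leq\lambda$ by \eqref{sos}. Take $x_-=-y$. Since $x_-<0\leq x_0$, we have $P(x_-)>0$, so the first term of $U(x_-)$ is not positive either.
\end{proof}

When $h>0$ we may rescale lengths so that $h=1$, and we do so for the rest of this section. Then $x_0+x_1+x_2=1-a^2-b^2$, and $P'(x_1)>0$ is equivalent to
\begin{equation}\label{sub}
\frac1{x_1+a^2}+\frac1{x_1+b^2}>\frac1{x_1}+\frac1{1-x_1}.
\end{equation}
Dropping the last term, we see that $x_1>ab$.

\begin{lem}\label{eig}
Let $(m_1,m_2)\neq(0,0)$. Then $\lambda_0+\omega^2\geq3$. If moreover $a>0$ and $K(x_*)=0$ for some $x_*\in(x_1,x_2)$, then $\lambda_0\geq\min(4x_*,2x_2)$.
\end{lem}

\begin{proof}
By \eqref{V} and \eqref{lam}, $\lambda_0+\omega^2$ is at least the Rayleigh quotient of $Se^{im_1\phi_1+im_2\phi_2}$ on the unit three-sphere. This function has mean zero, so the quotient is at least $3$.

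For the second assertion, note that $V\geq(\alpha^2+\beta^2)/\Delta_\theta$ by \eqref{sos}. Let $e_1,e_2\in[-1,1]$ and $F=e_1\alpha\cos\theta-e_2\beta\sin\theta$. Then $F^2\leq\alpha^2+\beta^2$, and so
\[
\Delta_\theta|S'|^2+V|S|^2\geq F\,(|S|^2)'.
\]
We integrate by parts. There are no boundary terms, since $m_1S(0)=m_2S(\pi/2)=0$. As
\[
-\frac{(F\sin\theta\cos\theta)'}{\sin\theta\cos\theta}=2(e_1n_1+e_2n_2)+2(e_1a-e_2b)\,\omega\cos2\theta,
\]
we get
\[
\frac{\lambda_0}2\geq e_1n_1+e_2n_2-|e_1a-e_2b|\,|\omega|,
\qquad \omega=\frac{an_1}{x_*+a^2}+\frac{bn_2}{x_*+b^2}.
\]

If $m_1=0$, the choice $e_2=\operatorname{sgn}m_2$, $e_1=e_2b/a$ gives $\lambda_0/2\geq1$. If $m_1m_2<0$, then $x_*>ab$ implies $(a+b)|\omega|\leq\max(|n_1|,|n_2|)$, and $e_j=\operatorname{sgn}m_j$ again gives $\lambda_0/2\geq1$. Both bounds suffice, as $x_2<1$.

In the remaining case $m_1\neq0$ and $m_1m_2\geq0$. With $e_1=e_2=\operatorname{sgn}m_1$, and using $a^2\leq1-x_2$, we find that
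\[
\frac{\lambda_0}{2}\geq|n_1|\frac{x_*+ab}{x_*+a^2}+|n_2|\frac{x_*-ab+2b^2}{x_*+b^2}
\geq\frac{(1+a^2)x_*}{x_*+a^2}\geq\frac{(2-x_2)x_*}{1-x_2+x_*}.
\]
The last expression is at least $2x_*$ if $x_*\leq x_2/2$, and at least $x_2$ otherwise.
\end{proof}

Let
\[
D=x_2-x_1,\qquad z=\frac{x-x_1}{D},\qquad \delta=\frac{x_1-x_0}{D},\qquad p=z(z+\delta)(1-z).
\]
Then \eqref{rad} reads $(pR')'+WR=0$ on $0<z<1$, with $W=U/(4D)$. By \eqref{lam} and the signs of the residues,
\begin{equation}\label{W}
W=W_0-\nu(z+\zeta),\qquad W_0=\frac Az-\frac{B}{z+\delta}+\frac{E}{1-z}-C,
\end{equation}
where $\nu=\mu^2/4$, $\zeta>0$, $A,B,E\geq0$ and $C=(\lambda_0+\omega^2)/(4D)$. From now on primes denote derivatives in $z$.

Assume that the mode is superradiant, in the sense that
\begin{equation}\label{super}
K(x_1)<0<K(x_2).
\end{equation}
Then $a>0$, $(m_1,m_2)\neq(0,0)$, and $K$ has a zero $x_*\in(x_1,x_2)$. With $k_j=|\kappa_j|>0$, the function $R$ behaves like $z^{ik_1}$ at $0$ and like $(1-z)^{-ik_2}$ at $1$, and we have $A=\delta k_1^2$ and $E=(1+\delta)k_2^2$. Let $z_*\in(0,1)$ and $z_-<-\delta$ correspond to $x_*$ and $x_-$. Since $x_0\geq0$ and $D(1+\delta)\leq1$, Lemmas \ref{gap} and \ref{eig} give
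\begin{equation}\label{three}
W(z_-)\leq0,\qquad C\geq\frac34(1+\delta),\qquad
W_0(z_*)\leq-\min\Big(z_*+\delta,\frac{1+\delta}2\Big).
\end{equation}
These three inequalities are all that we need from the angular equation. We distinguish two cases, according to the slope at $0$ of the polynomial $Q=pW$.

\begin{lem}\label{case1}
Assume \eqref{super} and $Q'(0)\leq0$. Let $dT=dz/p$ and $\psi=R$. Then $\psi$ solves \eqref{ode} with $q=Q$, and $(C_1)$, $(C_2)$ and $(C_3)$ hold.
\end{lem}

\begin{proof}
We have $Q(0)>0$, $Q(1)>0$ and $Q(z_*)<0$. Hence $Q=(z-z_1)(z-z_2)G$ with $0<z_1<z_*<z_2<1$. The polynomial $G=\nu z^2+\cdots$ is convex, and $G(z_-)\leq0\leq G(-\delta)$. So its zeros $z_3,z_4$ are real and at most $-\delta$, which proves $(C_1)$. If $\nu=0$, then $z_4$ is absent and we read $1/(z-z_4)$ as $0$. Put
\begin{equation}\label{v}
v_j=\frac1{|z-z_j|}\quad(j=1,2),\qquad v_j=\frac1{z-z_j}\quad(j=3,4).
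\end{equation}

On $(0,z_1)$, let $L=-Q'/Q=v_1+v_2-v_3-v_4$. It is strictly increasing and $L(0)\geq0$, so $L>0$. We have $\eps=pL/(2\sqrt Q)$ and
\[
\Big(\log\frac{p}{\sqrt Q}\Big)'=\Big(\frac{v_1+v_2}2-\frac1{1-z}\Big)+\Big(\frac1z+\frac1{z+\delta}-\frac{v_3+v_4}2\Big)>0.
\]
Thus $\eps$ is increasing.

On $(z_2,1)$, let $L=Q'/Q=\sum v_j>0$ and $s=v_1+v_2$. Again $\eps=pL/(2\sqrt Q)$. Since $p'/p\leq s$,
\[
(\log\eps)'=\frac{p'}p-\frac{\sum v_j^2}{L}-\frac L2\leq s-\frac{s^2}{2L}-\frac L2\leq0.
\]

At both $z=0$ and $z=1$, the ratio $w=pR'/R$ tends to $i\sqrt Q$, and $\eps$ is analytic in $z$ and vanishes. The distance from $z$ to the endpoint is asymptotic to an exponential in $T$. So Lemmas \ref{start} and \ref{step} apply on both sides.
\end{proof}

If $Q'(0)>0$, then $1/k$ decreases at first and the bound $(C_2)$ is not available. We repair this by changing the unknown. Let $\Pi=(z+\delta)(1-z)$ and
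\[
\varphi=\frac14\Big(3z-1+\delta+\frac\delta z\Big),\qquad
\widetilde W=W+\varphi,\qquad \widetilde W_0=W_0+\varphi,\qquad \widetilde Q=p\widetilde W .
\]

\begin{lem}\label{case2}
Assume \eqref{super} and $Q'(0)>0$. Let $dT=dz/\Pi$ and $\psi=\sqrt z\,R$. Then $\psi$ solves \eqref{ode} with $q=\Pi\widetilde W/z=\widetilde Q/z^2$, and $(C_1)$, $(C_2)$ and $(C_3)$ hold.
\end{lem}

\begin{proof}
The equation follows by substitution, because $\varphi=(\Pi-2z\Pi')/(4z)$.

We first draw two consequences from $Q'(0)>0$. The cubic $Q_0=pW_0$ has leading coefficient $C>0$, and $Q_0(-\delta)\geq0$. Its zeros therefore satisfy $c_3\leq-\delta$ and $0<c_1<z_*<c_2<1$. Since $Q_0'(0)\geq Q'(0)>0$, we have $1/|c_3|>1/c_1$. Moreover $Q_0$ is log-concave on $(c_3,c_1)$, so it increases on $[c_3,0]$, and $\delta(1+\delta)B=Q_0(-\delta)\leq Q_0(0)=\delta A$. Thus
\begin{equation}\label{two}
\delta<z_*<1,\qquad B\leq A .
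\end{equation}

Next we locate the zeros of $\widetilde Q$. The function $\varphi$ is convex on $(0,1]$, with $\varphi(\delta)=\delta$ and $\varphi(1)=(1+\delta)/2$. Hence $\varphi(z_*)<(1+\delta)/2$. Also $\varphi(z_*)\leq(3z_*+\delta)/4<z_*+\delta$. By \eqref{three},
\begin{equation}\label{bar}
\widetilde W(z_*)\leq\widetilde W_0(z_*)<0.
\end{equation}
The polynomial $\widetilde Q$ has degree at most four and is positive at $0$ and $1$. So it has zeros $0<z_1<z_*<z_2<1$. Since $\varphi<0$ for $z<-\delta$, we have $\widetilde Q(z_-)<0\leq\widetilde Q(-\delta)$, which gives a zero $z_3\in(z_-,-\delta]$. The coefficient of $z^4$ is $\nu-3/4$. Accordingly, the fourth zero satisfies $z_4<z_-$ if $\nu>3/4$, satisfies $z_4>1$ if $\nu<3/4$, and is absent otherwise. This proves $(C_1)$. Define $v_j$ by \eqref{v}. On $(0,1)$ we have $v_3,v_4\leq1/(z+\delta)$, and only $v_4$ can be negative.

Consider the interval $(0,z_1)$. Let
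\[
s=v_1+v_2-v_3-v_4,\qquad L=-\frac{q'}q=s+\frac2z>0,\qquad
H=-\frac{(z\widetilde W)'}{z\widetilde W}=s+\frac{\Pi'}{\Pi}.
\]
By \eqref{W}, the function $z\widetilde W_0$ is convex on $(0,1)$. It is positive on $(0,z_1)$ and negative at $z_*$, so it decreases on $(0,z_1)$. Then so does $z\widetilde W=z\widetilde W_0-\nu z(z+\zeta)$, that is, $H\geq0$. From $\eps=\Pi L/(2\sqrt q)$ and $L'=\sum v_j^2-2/z^2$, we obtain
\begin{equation}\label{left}
L(\log\eps)'=LH+\sum v_j^2-\frac{s^2}2 .
\end{equation}
If $v_4\geq0$, then $s^2\leq(v_1+v_2)^2+(v_3+v_4)^2\leq2\sum v_j^2$, and \eqref{left} is nonnegative. If $v_4<0$, put $s_0=v_1+v_2-v_3$. Then $s_0^2\leq2(v_1^2+v_2^2+v_3^2)$, so \eqref{left} is at least $LH-|v_4|s_0$. This is nonnegative, because $L\geq s_0$ and
\[
H=v_1+\Big(v_2-\frac1{1-z}\Big)+\Big(\frac1{z+\delta}-v_3\Big)+|v_4|\geq|v_4| .
\]
Hence $\eps$ is nondecreasing.

For the initial step, let $\kappa=(k_1^2+1/4)^{1/2}$ and normalize $|R|\to1$ as $z\to0$. Then $|\psi|^2\sim z$, $w\sim\delta(\frac12+ik_1)/z$, $k\sim\delta\kappa/z$ and $\eps\to1/\kappa$. Therefore
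\[
\Theta\to\delta\Big((\kappa-k_1)^2-\frac14\Big)\leq0,
\]
and Lemma \ref{step} gives $(C_2)$.

Before turning to $(z_2,1)$, we show that $q'(1)>0$. Let
\[
Y=A-\frac{B}{1+\delta}+\frac{\delta E}{1+\delta}.
\]
Differentiating $q=(1+\delta/z)(1-z)\widetilde W$, we find that
\[
\frac{q'(1)}{1+\delta}=C-Y-\frac{1+\delta}2+\nu(1+\zeta).
\]
Since $\delta<z_*<1$,
\[
Y\leq A-\frac{Bz_*}{z_*+\delta}+\frac{Ez_*}{1-z_*}=z_*\big(W_0(z_*)+C\big).
\]
It follows from \eqref{three} that
\[
\frac{C-Y}{1+\delta}\geq\frac34(1-z_*)+z_*\min\Big(z_*,\frac12\Big)>\frac12,
\]
and so $q'(1)>0$.

On $(z_2,1)$, let $L=q'/q=e+s$, where now $e=v_1+v_2-2/z>0$ and $s=v_3+v_4\leq2/z$. We have $L'=2/z^2-\sum v_j^2<0$ and $L(1)>0$, so $L>0$. With $\eps=\Pi L/(2\sqrt q)$,
\begin{equation}\label{right}
-L(\log\eps)'=L\Big(\log\frac{\widetilde W}z\Big)'+\Big(\sum v_j^2-\frac2{z^2}-\frac{L^2}2\Big).
\end{equation}
Since $B\leq A$, the function $\widetilde W$ is convex on $(0,1)$. It vanishes at $z_2$, so $\widetilde W'\geq\widetilde W/(z-z_2)\geq\widetilde W/z$. Thus the first term of \eqref{right} is nonnegative. The second is at least
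\[
\frac12\Big(e+\frac2z\Big)^2+\frac{s^2}2-\frac2{z^2}-\frac{(e+s)^2}2=e\Big(\frac2z-s\Big)\geq0.
\]
Hence $\eps$ is nonincreasing in $z$. At $z=1$, Lemma \ref{start} applies exactly as in the proof of Lemma \ref{case1}, and Lemma \ref{step} gives $(C_3)$.
\end{proof}

\section{The mode stability}

We prove Theorem \ref{main} in four parts, beginning with real frequencies and $h>0$.

\begin{thm}\label{realds}
Let $h>0$. A mode with real $\omega$ is constant, and exists only if $\mu=0$.
\end{thm}

\begin{proof}
The flux $P\Im(\bar R\,dR/dx)$ is constant. By \eqref{bc}, it equals
\begin{equation}\label{flux}
-\frac{K(x_1)}{2\sqrt{x_1}}|u_1(x_1)|^2=\frac{K(x_2)}{2\sqrt{x_2}}|u_2(x_2)|^2 .
\end{equation}
Suppose that it is not zero. Replacing $\Phi$ by $\bar\Phi$ if necessary, we may assume \eqref{super}. Then Lemma \ref{case1} or Lemma \ref{case2} contradicts Theorem \ref{crit}.

Hence $K(x_1)=K(x_2)=0$. So $A=E=0$, the function $R$ is analytic on $0\leq z\leq1$, and $\int_0^1p|R'|^2dz=\int_0^1W|R|^2dz$. If $(m_1,m_2)\neq(0,0)$, then $C>0$ by Lemma \ref{eig}. Thus $W<0$, which is impossible. If $m_1=m_2=0$, then $\omega=0$, $V=0$ and $W\leq0$. This forces $R'=0$ and $\lambda_0=\mu=0$, and then $S'=0$.
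\end{proof}

For growing modes we use continuity in the parameters, an idea that goes back to Press and Teukolsky \cite{PT} and Hartle and Wilkins \cite{HW}. It requires a priori bounds.

\begin{lem}\label{bounds}
Fix $m_1,m_2$ and $\mu$. Every mode with $\Im\omega>0$ satisfies
\[
|\omega|<\Omega_0=\frac{a|n_1|}{x_1+a^2}+\frac{b|n_2|}{x_1+b^2},\qquad
|\Im\lambda|\leq C_0,\qquad \Re\lambda\geq-C_0 .
\]
If $h>0$, then also $\Re\lambda\leq C_0$. For fixed $h$, the constant $C_0$ is uniform on compact sets of subextremal parameters.
\end{lem}

\begin{proof}
The function $R$ decays at both ends. Multiply \eqref{rad} by $\bar R$ and \eqref{ang} by $\bar S$, integrate, and eliminate $\lambda$. This shows that
\[
\iint\Big(\frac{K^2}{xP}-\frac{c^2}x-V\Big)|R|^2|S|^2\,dx\,d\sigma
\]
is real and positive. By \eqref{pf}, the expression in parentheses is
\begin{multline*}
\frac{2MK^2}{PP_0}+\frac{\Xi_a\Xi_b\,\rho^2\,\tilde\omega^2}{(1-hx)\Delta_\theta}
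-\Xi_am_1^2\Big(\frac1{\sin^2\theta}-\frac{a^2-b^2}{x+a^2}\Big)\\
-\Xi_bm_2^2\Big(\frac1{\cos^2\theta}-\frac{b^2-a^2}{x+b^2}\Big).
\end{multline*}
The last two terms are not positive. Each of the first two is a positive multiple of $(\omega-\Omega)^2$ for a real $\Omega$ with $|\Omega|\leq\Omega_0$. Hence $(\omega-\Omega)^2$ has a real and positive mean for some probability distribution of $\Omega$ on $[-\Omega_0,\Omega_0]$. The imaginary part shows that $\Re\omega$ is the mean of $\Omega$. The real part then shows that $(\Im\omega)^2$ is less than its variance. So $|\omega|<\Omega_0$. The last term of \eqref{V} is now bounded, and \eqref{lam} gives the two bounds on $\lambda$.

Let $h>0$. We use a multiplier of red-shift type, in the sense of Dafermos and Rodnianski \cite{DR}. Write $R=z^{s_1}(1-z)^{s_2}u$, where $s_j=-i\kappa_j$ has positive real part. Then $u$ is analytic on $[0,1]$ and
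\[
(pu')'+2fu'+(W_1-\ell)u=0,\qquad f=(z+\delta)\big(s_1(1-z)-s_2z\big).
\]
Here $\ell=\Re\lambda/(4D)$, and $f$ and $W_1$ are uniformly bounded. Multiply by $(\frac12-z)\bar u'-\gamma\bar u$, integrate and take the real part. We get
\begin{multline*}
\int_0^1\Big[\big(\gamma+\tfrac12\big)p+\big(\tfrac12-z\big)\big(\tfrac12p'+2\Re f\big)\Big]|u'|^2dz
+\ell\big(\gamma-\tfrac12\big)\int_0^1|u|^2dz\\
+\frac\ell4\big(|u(0)|^2+|u(1)|^2\big)\leq C_\gamma\int_0^1\big(|u|^2+|u||u'|\big)dz .
\end{multline*}
The second term in the square brackets is at least $\delta/4$ at $z=0$ and at $z=1$. So for a large fixed $\gamma$ the bracket has a uniform positive lower bound on $[0,1]$. For large $\ell$ the inequality forces $u=0$.
\end{proof}

\begin{thm}\label{growds}
Let $h>0$. There is no mode with $\Im\omega>0$.
\end{thm}

\begin{proof}
Take $h=1$. By Lemma \ref{bounds}, there is no such mode when $\Omega_0=0$. So we may fix $(m_1,m_2)\neq(0,0)$. For $0\leq\tau\leq1$, replace $(a,b)$ by $(\tau a,\tau b)$, keep $x_1$ fixed, and define $M$ by $P(x_1)=0$. Inequality \eqref{sub} is preserved, and $P(0)\geq0>P(1)$. Hence all these parameters are subextremal.

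Let $F_1$ be the Wronskian of the normalized bounded Frobenius solutions of \eqref{ang} at $0$ and $\pi/2$. Let $F_2$ be the Wronskian of the two solutions \eqref{bc} with $u_j(x_j)=1$. The map $(F_1,F_2)$ is continuous in $(\tau,\omega,\lambda)$ for $\Im\omega\geq0$, it is holomorphic in $(\omega,\lambda)$, and its zeros are the modes. By Lemma \ref{bounds} and Theorem \ref{realds}, the zeros for all $\tau$ lie in one compact subset of $\{\Im\omega>0\}\times\mathbb C$.

A compact analytic subset of a domain in $\mathbb C^2$ is finite, and an isolated zero of a holomorphic map has positive local degree. So the number of zeros, counted with multiplicity, does not depend on $\tau$. At $\tau=0$ we have $\Omega_0=0$, and this number is zero.
\end{proof}

We turn to $h=0$. For real frequencies it suffices to follow the solution behind the event horizon, as Petersen and Vasy \cite{PV} do, in a different way, for Kerr. Primes now denote derivatives in $x$.

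\begin{thm}\label{realflat}
Let $h=0$. There is no mode with real $\omega$.
\end{thm}

\begin{proof}
Suppose first that $\omega^2\leq\mu^2$. The integrability condition implies that $P\bar RR'\to0$ along a sequence tending to infinity. So the flux vanishes, $K(x_1)=0$, and
\[
U=(\omega^2-\mu^2)x+\mathrm{const}-\frac{B_0}{x-x_0},\qquad B_0\geq0 .
\]
If $a>0$, Lemma \ref{gap} gives $U(x)\leq U(x_-)\leq0$ for $x>x_1$. If $a=b=0$, then $\omega=0$ and $\lambda\geq0$, and again $U\leq0$. Hence $4P\Re(\bar RR')$ has the nonnegative derivative $4P|R'|^2-U|R|^2$. It vanishes at $x_1$ and tends to $0$ along the sequence. Thus $R$ is constant, and so $R=0$.

Now let $\omega^2>\mu^2$, and assume $\omega>0$ without loss of generality. The flux is positive by \eqref{out}. So $K(x_1)<0$, and $R=(x-x_1)^{ik_1}u_1$ with $k_1>0$. The only finite singular points of \eqref{rad} are $x_0$ and $x_1$, and we continue $R$ through the upper half-plane to the rest of the real axis. Just to the left of $x_1$ we have $R'/R\sim ik_1/(x-x_1)$. By conservation of flux,
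\begin{equation}\label{neg}
\Im(\bar RR')<0\quad\text{on }(x_0,x_1).
\end{equation}

The asymptotic formula \eqref{out} remains valid for $0\leq\arg x\leq\pi$; see \cite[Chapter 7]{O}. Thus $R$ decays exponentially as $x\to-\infty$. The decaying solution is unique up to a factor, so we may assume that $R$ is real on $(-\infty,x_0)$. By the sign of the residue of $U$, the exponents at $x_0$ are $\pm ik_0$ with $k_0\geq0$.

If $k_0>0$, then $R=2\Re\big((x_0-x)^{ik_0}v(x)\big)$ just to the left of $x_0$, where $v$ is analytic and $v(x_0)\neq0$. Passing above $x_0$ turns $(x_0-x)^{\pm ik_0}$ into $e^{\pm\pi k_0}(x-x_0)^{\pm ik_0}$. Therefore
\[
\lim_{x\downarrow x_0}(x-x_0)\Im(\bar RR')=2k_0\sinh(2\pi k_0)\,|v(x_0)|^2>0 .
\]
If $k_0=0$, then $R=u+v\log(x_0-x)$ with $u$ and $v$ real and analytic. The logarithm becomes $\log(x-x_0)-i\pi$, and the same limit is $\pi v(x_0)^2\geq0$. Since $P\Im(\bar RR')$ is constant on $(x_0,x_1)$, both cases contradict \eqref{neg}.
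\end{proof}

\begin{thm}\label{growflat}
Let $h=0$. There is no mode with $\Im\omega>0$.
\end{thm}

\begin{proof}
We show that such a mode would persist for small $h>0$, contrary to Theorem \ref{growds}. Fix $a,b,M,m_1,m_2$ and $\mu$. For small $h$ the parameters are subextremal, $x_1$ is continuous in $h$, and $x_2\to\infty$ as $h\to0$.

Let $(\omega,\lambda)$ range over a compact subset of $\{\Im\omega>0\}\times\mathbb C$. For large $x<x_2$ we have $K^2=x^4(\omega^2+O(1/x))$ and $0<P\leq2x^2$. So there is $X$ such that $\Im(\bar\omega U)\geq1$ on $[X,x_2)$ for all small $h\geq0$. Let $R_h$ be a nonzero solution satisfying the boundary condition at $x_2$. Multiplying \eqref{rad} by $\bar\omega\bar R_h$ and integrating, we obtain
\[
\int_X^{x_2}|R_h|^2dx\leq4P(X)\Im\big(\bar\omega\,\bar R_hR_h'\big)(X).
\]
In particular $R_h(X)\neq0$, and the ratio $w_h=R_h'(X)/R_h(X)$ is holomorphic in $(\omega,\lambda)$. Normalize $|R_h(X)|^2+|R_h'(X)|^2=1$. If $h\to0$ and $(\omega,\lambda)$ converges, then every limit of $R_h$ is a square integrable solution for $h=0$, and hence a multiple of $R_0$. So $w_h\to w_0$ locally uniformly.

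Let $F_1$ be as before, and let $F_2=R'(X)-w_hR(X)$, where $R$ is the solution \eqref{bc} at $x_1$ with $u_1(x_1)=1$. The zeros of $(F_1,F_2)$ are the modes, and this map converges locally uniformly as $h\to0$. An isolated zero at $h=0$ therefore persists.

It remains to see that all zeros at $h=0$ are isolated. Otherwise they contain an irreducible closed analytic subset $\Gamma$ of $\{\Im\omega>0\}\times\mathbb C$ of positive dimension. For small $\eta>0$, the function $\Im\omega-\eta(\Re\lambda+C_0)$ is positive somewhere on $\Gamma$. By Lemma \ref{bounds}, it attains its maximum on $\Gamma$. The maximum principle shows that $i\omega+\eta\lambda$ is constant on $\Gamma$. Taking two values of $\eta$, we conclude that $\Gamma$ is a point, a contradiction.
\end{proof}

Theorem \ref{main} follows from Theorems \ref{realds}, \ref{growds}, \ref{realflat} and \ref{growflat}. Momentum along a flat extra dimension acts as a mass. Hence scalar waves have no growing modes on the black strings and branes built from a subextremal five-dimensional Myers--Perry black hole either, as predicted in \cite{CY}.

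Our results concern scalar fields only, and the proof depends on the dimension: Section 4 uses the fact that all zeros of $Q$ are real. We nevertheless expect the conclusion to extend as follows.

\begin{conj}
In every odd spacetime dimension greater than five, the Klein--Gordon equation with any mass $\mu\geq0$ is mode stable on all subextremal asymptotically flat Myers--Perry black holes.
\end{conj}

\end{document}
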